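\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
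\DeclareMathOperator{\dist}{dist}

\title{Failure of Milnor's growth theorem for almost reversible spaces satisfying the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Milnor, the fundamental group of a closed manifold with non-negative Ricci curvature has polynomial growth. The same is true for smooth Finsler manifolds, reversible or not, and for $\RCD(0,N)$ spaces. We construct compact $\CD(K,N)$ spaces, with $K>0$ and reversibility constant arbitrarily close to one, whose fundamental groups are cocompact hyperbolic reflection groups.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the fundamental group of spaces with a synthetic lower bound on the Ricci curvature. In the classical theory, a closed manifold with positive Ricci curvature has finite fundamental group \cite{Myers}. If the Ricci curvature is non-negative, the group has polynomial growth \cite{Milnor}, and it is in fact virtually abelian \cite{CG}. All three results are proved by comparison geometry on the universal cover.

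The curvature-dimension condition $\CD(K,N)$ of Lott-Villani and Sturm \cite{LV,St1,St2} expresses a Ricci lower bound through the convexity of an entropy along optimal transport. Ohta \cite{Ohta} showed that it characterizes weighted Ricci bounds on smooth Finsler manifolds. Since Finsler distances need not be symmetric, the corresponding synthetic framework is that of irreversible metric measure spaces, developed by Krist\'aly-Zhao \cite{KZ}.

Does the curvature-dimension condition restrict the fundamental group as the Ricci curvature does? The known positive answers all require an additional hypothesis, which serves to lift the condition to covers:
\begin{itemize}
\item on smooth Finsler manifolds the condition is pointwise, and Milnor's argument applies with the volume comparison of \cite{Ohta};
\item for non-branching spaces, Bacher-Sturm \cite{BS} proved a local-to-global theorem, and deduced the finiteness of the fundamental group for $K>0$;
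\item for $\RCD(K,N)$ spaces, the three classical results hold by the work of Mondino-Wei \cite{MW} and Wang \cite{Wang}. See \cite{BD,CMS} for recent topological applications of covering arguments in this class.
\end{itemize}
In general the local-to-global property fails, as shown by Rajala \cite{Raj}. Further pathologies of branching spaces were found by Ketterer-Rajala \cite{KR} and Magnabosco \cite{Mag}. These examples exploit the flat faces of the $\ell^\infty$ norm, as ours do, but they do not concern the fundamental group.

\subsection*{Main result}

We answer the question in the negative in the irreversible framework. An arbitrarily small asymmetry is enough. We say that a distance is \emph{$\Lambda$-reversible} if $\sfd(y,x)\le\Lambda\,\sfd(x,y)$ for all $x,y$.

\begin{theorem}\label{t:main}
Let $\cP\subset\HH^d$, $d\ge2$, be a compact hyperbolic Coxeter polytope having an interior point equidistant from all its walls, and let $\Gamma$ be its reflection group. There exists $N<\infty$ with the following property. For every $K>0$ and $\Lambda>1$ there are a compact manifold with boundary $X$, a $\Lambda$-reversible distance $\sfd$ induced by a continuous Finsler norm, and a smooth positive measure $\mm$, such that
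\[
(X,\sfd,\mm)\ \text{satisfies}\ \CD(K,N),\qquad \pi_1(X)\cong\Gamma .
\]
\end{theorem}

The theorem applies to all cocompact hyperbolic triangle groups, to the regular right-angled polygons with at least five sides, and to the right-angled dodecahedron and $120$-cell. These groups are Gromov hyperbolic, contain non-abelian free groups, and have exponential growth. Thus even Milnor's conclusion, the weakest of the three recalled above, fails under a strictly positive curvature bound.

\begin{corollary}\label{c:covers}
Let $X$ be as in Theorem \ref{t:main}. For every $N'<\infty$, some finite cover of $X$ does not satisfy $\CD(0,N')$.
\end{corollary}

The construction needs $\Lambda>1$. We do not decide whether Milnor's theorem holds for branching $\CD(0,N)$ spaces with exactly symmetric distance.

\subsection*{Strategy of the proof}

The polytope $\cP$ carries a strictly convex function. Using it as a weight, we make the weighted Ricci curvature of $\HH^d$ positive, except in layers of width $\sigma$ around the mirrors, where it is of order $-1/\sigma$. We multiply by a short interval and by a small compact Lie group $Z$, and divide by $\Gamma$, which now acts freely.

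We choose a norm whose unit sphere has flat faces. A geodesic with velocity inside a face has many midpoints, and we can slide the midpoint along $Z$ and along the direction of motion. Sliding towards the mirror expands the measure in the layer and compensates for the negative curvature, provided that there is empty room at the mirror to receive the mass. Such room exists in the quotient: an optimal transport cannot cross its own mirror image, so the mass passing through a mirror occupies at most half of $Z$. This global effect is lost in the universal cover.

The space is built in Section \ref{s:construction}. Section \ref{s:global} reduces the curvature-dimension condition to a midpoint inequality for short transports. That inequality is proved in Sections \ref{s:reg}--\ref{s:proofs}.

\section{Table of notations}

\begin{tabular}{ll}
$\cH_N$ & R\'enyi functional, Section \ref{s:CD}\\
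$\Delta$, $s_\alpha$, $r_\alpha$ & roots, defining functions of the mirrors, reflections, Section \ref{s:base}\\
$c_0,B$ & constants of Lemma \ref{l:base}\\
$R,\phi_0,\lambda$ & constants fixed in Section \ref{s:cutoff}\\
$\delta$, $\sigma$ & asymmetry of the norm, width of the layers\\
$\cM$, $F$, $U$ & product manifold, norm and weight, Section \ref{s:space}\\
$\Ric_U$ & the tensor $\Ric+\Hess U$\\
$a$, $\eps$ & length of the transport, regularization parameter\\
$D$ & displacement of the midpoints, Eq.\ \eqref{e:D}
\end{tabular}

\medskip
The parameters are chosen in the order $c_0,B,R,\phi_0,\lambda,N,\delta,\sigma,a,\eps$, and each of the last three is small depending on the preceding ones. The letter $C$ denotes constants independent of $\sigma,a,\eps$. The constants in $O(\cdot)$ may depend on $\sigma$, but not on $a,\eps$. No constant depends on the transported measures.

\section{Construction of the spaces}\label{s:construction}

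\subsection{The curvature-dimension condition}\label{s:CD}

A distance is a function $\sfd:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies the triangle inequality. A $\Lambda$-reversible distance is equivalent to its symmetrization, which defines the topology. We take $X$ compact and $\mm$ finite.

Let $W_2(\mu_0,\mu_1)^2$ be the minimum of $\int\sfd^2\,d\pi$ over the couplings $\pi$ of two probability measures. A \emph{geodesic} is a family $(\mu_t)_{t\in[0,1]}$ with $W_2(\mu_s,\mu_t)\le(t-s)W_2(\mu_0,\mu_1)$ for $s\le t$. Midpoints are defined in the same way. If $\rho$ is the density of the absolutely continuous part of $\mu$, set
\[
\cH_N(\mu):=\int\rho^{1-1/N}\,d\mm,\qquad N>1 .
\]
This functional is weakly upper semi-continuous \cite[Lemma 1.1]{St2}. For $K>0$ and $\hat\ell:=\ell\sqrt{K/(N-1)}$, let
\[
\tau^{(t)}_{K,N}(\ell):=t^{1/N}\Big(\frac{\sin(t\hat\ell)}{\sin\hat\ell}\Big)^{1-1/N},
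\]
with value $+\infty$ if $\hat\ell\ge\pi$. If $K\ell=0$ the value is $t$. We use Sturm's formulation \cite{St2}.

\begin{definition}
$(X,\sfd,\mm)$ satisfies $\CD(K,N)$ if for all probability measures $\mu_i=\rho_i\mm$, $i=0,1$, there are an optimal coupling $\pi$ and a geodesic $(\mu_t)$ such that, for all $t\in[0,1]$ and $N'\ge N$,
\begin{equation}\label{e:CD}
\cH_{N'}(\mu_t)\ge\int\Big[\tau^{(1-t)}_{K,N'}(\sfd(p,p'))\rho_0(p)^{-1/N'}+\tau^{(t)}_{K,N'}(\sfd(p,p'))\rho_1(p')^{-1/N'}\Big]\,d\pi .
\end{equation}
\end{definition}
Letting $N'\to\infty$ shows that the $\mu_t$ are then absolutely continuous.

\subsection{Concentrating the negative curvature near the mirrors}\label{s:base}

We use the hyperboloid model $(\HH^d,g_0)\subset\R^{d,1}$, and refer to \cite{Rat} for reflection groups. Let $\Delta=-\Delta$ be the set of unit spacelike vectors $\alpha$ whose reflection $r_\alpha$ belongs to $\Gamma$, and let $s_\alpha(x):=\langle x,\alpha\rangle$. The mirror of $r_\alpha$ is $\{s_\alpha=0\}$. Recall that $|ds_\alpha|^2=1+s_\alpha^2$, and that the restriction $l$ of a linear function satisfies $\Hess l=l\,g_0$.

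Fix a smooth, even, convex function $A$ with $A(t)=|t|$ for $|t|\ge1$ and $\one_{[-1/2,1/2]}\le A''\le2$. Set $A_\tau(t):=\tau A(t/\tau)$.

\begin{lemma}\label{l:base}
There are constants $0<c_0\le B$, depending only on $\cP$, with the following property. For $R\ge1$ and $0<\sigma\le1/(2R)$ there are a smooth $\Gamma$-invariant metric $g$ and a smooth $\Gamma$-invariant function $U_0$ on $\HH^d$ such that, with respect to $g$:
\begin{enumerate}[(i)]
\item $|dU_0|\le B$ and $|\sec|\le B/\sigma$. Each point lies in at most $B$ of the sets $\{|s_\alpha|\le1\}$, and on such a set $|ds_\alpha|\le1$ and $|\Hess s_\alpha|\le B$;
\item for every unit vector $e$,
\begin{equation}\label{e:base}
\Ric_{U_0}(e,e)\ge c_0+\frac1\sigma\sum_{\alpha\in\Delta}\Big(\frac{c_0}{R}\one_{\{|s_\alpha|\le R\sigma\}}-B\,\big(ds_\alpha(e)\big)_+^2\,\one_{\{|s_\alpha|\le\sigma\}}\Big).
\end{equation}
\end{enumerate}
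\end{lemma}

\begin{proof}
Let $o\in\cP$ be equidistant from the walls, and let $\varrho$ be the hyperbolic sine of this distance. Define the invariant function $f_0(x):=-\langle x,\gamma o\rangle\ge1$ for $x\in\gamma\cP$, $\gamma\in\Gamma$. Suppose that $\gamma\cP\subset\{s_\alpha\ge0\}$ and $r_\alpha\gamma\cP$ share a facet. Then $r_\alpha\gamma o=\gamma o-2\varrho\alpha$, so on their union $f_0=-\langle x,\gamma o\rangle+\varrho s_\alpha-\varrho|s_\alpha|$. Hence, on any ball, $f_0+\frac\varrho2\sum|s_\alpha|$ is a single linear function, where the sum runs over the roots whose mirrors meet the ball. It follows that, for $0<\tau\le1$, the invariant function
\[
f_\tau:=f_0+\frac\varrho2\sum_{\alpha\in\Delta}\big(|s_\alpha|-A_\tau(s_\alpha)\big)
\]
is smooth, and that with respect to $g_0$
\[
\Hess f_\tau=\Big(f_0+\frac\varrho2\sum_\alpha\big(|s_\alpha|-s_\alpha A_\tau'(s_\alpha)\big)\Big)g_0-\frac\varrho2\sum_\alpha A_\tau''(s_\alpha)\,ds_\alpha^2 .
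\]
There is $C_0=C_0(\cP)$ such that $|f_\tau|,|df_\tau|\le C_0$ and the coefficient of $g_0$ lies in $[1,C_0]$.

Set $k:=1/(6C_0^2)$, $h:=1+k(f_{2R\sigma}+C_0)$ and $g:=e^{2h}g_0$. The formulas for a conformal change give, for some $C_1=C_1(\cP)$,
\begin{align*}
\Ric_g&=-(d-1)g_0-(d-2)(\Hess h-dh^2)-\big(\tr\Hess h+(d-2)|dh|^2\big)g_0\\
&\ge\Big(-C_1+\frac{k\varrho}2\sum_\alpha A''_{2R\sigma}(s_\alpha)\Big)g_0,\\
\Hess_g f_\sigma&=\Hess f_\sigma-dh\otimes df_\sigma-df_\sigma\otimes dh+\langle dh,df_\sigma\rangle g_0\ge\frac12g_0-\frac\varrho2\sum_\alpha A_\sigma''(s_\alpha)\,ds_\alpha^2 .
\end{align*}
Take $U_0:=2(C_1+1)f_\sigma$. Since $h$ is uniformly bounded and $\Delta=-\Delta$, the bounds on $A''$ give (ii). Item (i) follows from $h\ge1$, from the bounds on $h$ and its first two derivatives, and from cocompactness.
\end{proof}

\subsection{Auxiliary functions and constants}\label{s:cutoff}

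Choose $R\ge4$ and then $\phi_0\in(0,1)$ so that
\begin{equation}\label{e:Rphi}
16B\,e^{-R/16}\le\frac{c_0}{4R},\qquad B\phi_0^2=\frac{c_0}{4R}.
\end{equation}
Fix a smooth even function $\vartheta$ with $\one_{[-1,1]}\le\vartheta\le\one_{(-2,2)}$ and $|\vartheta'|\le2$. Set
\begin{gather*}
\theta(\omega):=\operatorname{sgn}(\omega)\big(1-\vartheta(4\omega)\big),\qquad
\xi(\phi):=\one_{\{\phi>0\}}\big(1-\vartheta(2\phi/\phi_0)\big),\\
\eta(u):=16\,e^{-\sqrt{1+u^2}/8}\,\vartheta(2u/R),\qquad
\beta(u):=-\operatorname{sgn}(u)\int_{|u|}^\infty e^{2(t-|u|)/\phi_0}\vartheta(t)\,dt .
\end{gather*}
These functions are smooth, except that $\beta$ jumps at $0$. They satisfy
\begin{equation}\label{e:aux}
8\cdot\one_{[-1,1]}\le\eta\le16\cdot\one_{[-R,R]},\qquad|\eta'|\le\frac\eta8+16e^{-R/16},\qquad\beta'=\vartheta+\frac{2|\beta|}{\phi_0}\quad(u\ne0).
\end{equation}
Finally, choose $\lambda\in(0,1]$ with
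\begin{equation}\label{e:lambda}
B\lambda\big(128+32\|\beta\|_\infty/\phi_0\big)\le\frac{c_0}{8R}.
\end{equation}

\subsection{The metric measure space}\label{s:space}

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup of finite index. Embed the finite quotient in $Z:=\mathrm{SU}(q)$, for some $q\ge2$, and let $\Gamma$ act on $Z$ by left translations. Finite subgroups of $\Gamma$ act freely on $Z$. Fix a bi-invariant metric $g_Z$ with $\Ric\ge g_Z$.

Let $\delta\in(0,1]$, let $\sigma>0$ be small, and let $g,U_0$ be given by Lemma \ref{l:base}. Consider the Riemannian product
\[
\cM:=(\HH^d,g)\times\R\times(Z,\sigma^2g_Z),
\]
of dimension $n$. We write its points as $p=(x,w,z)$, its tangent vectors as $V=(v,b,\zeta)$, and $e:=v/|v|$. The symbols $|\cdot|$, $\dist$, $\exp$, $\nabla$ always refer to this Riemannian structure or to its factors. The group $\Gamma$ acts freely and properly on $\cM$, trivially on $\R$. Define
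\[
F(V):=\max\{|v|+\delta b,\ |b|,\ |\zeta|\},\qquad\omega:=\frac{\delta\lambda}{\sigma}\,w,\qquad U:=U_0(x)+\frac{\omega^2}{2\lambda}.
\]
The norm $F$ satisfies $F(-V)\le(1+2\delta)F(V)$. The induced distance from $p$ to $p'$ is
\[
\max\{\dist(x,x')+\delta(w'-w),\ |w'-w|,\ \dist(z,z')\},
\]
and it is realized by the minimizing Riemannian geodesics, along which $w$ is affine. We let
\[
X:=\{|\omega|\le1\}/\Gamma,\qquad\mm:=e^{-U}\mathrm{vol},
\]
and we equip $X$ with the quotient distance $\sfd$. It is a compact, geodesic, $(1+2\delta)$-reversible space. Since $\{|\omega|\le1\}$ is simply connected, $\pi_1(X)\cong\Gamma$. The following is our main estimate.

\begin{proposition}[Midpoint inequality]\label{p:mid}
Let $\kappa:=c_0/100$. There is $N>1$, independent of $\delta$, such that for all sufficiently small $\sigma$ there is $a_*>0$ with the following property. Let $0<a\le a_*$, and let $\mu_-,\mu_+$ be probability measures on $X$, all of whose optimal couplings are concentrated on $\{a\le\sfd\le2a\}$. Then they have a midpoint $\nu$ with
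\begin{equation}\label{e:mid}
\cH_{N'}(\nu)\ge\Big(1+\frac{\kappa a^2}{N'}\Big)\frac{\cH_{N'}(\mu_-)+\cH_{N'}(\mu_+)}2,\qquad\forall\,N'\ge N .
\end{equation}
\end{proposition}

\section{From short transports to the curvature-dimension condition}\label{s:global}

Proposition \ref{p:mid} restricts the length of the transport, but not the size of the supports. For this reason the next result does not conflict with \cite{Raj}.

\begin{proposition}\label{p:global}
If the conclusion of Proposition \ref{p:mid} holds, then $(X,\sfd,\mm)$ satisfies $\CD(K,N)$ with $K:=\min\{\kappa,(N-1)/\operatorname{diam}(X)^2\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: separation of lengths.} Let $\mu_0,\mu_1\ll\mm$. Take Lipschitz Kantorovich potentials with $\varphi_0(p)+\varphi_1(p')\le\frac12\sfd(p,p')^2$, and let $\mathcal C$ be the set of equality. Let $(p,p')\in\mathcal C$ and $\ell=\sfd(p,p')$, and suppose that $p$ is an interior point of differentiability of $\varphi_0$. The triangle inequality gives $-d\varphi_0(V)\le\ell F(V)$ for all $V$. Moving along a geodesic towards $p'$ gives $-d\varphi_0(V)\ge\ell^2$ for some $V$ with $F(V)=\ell$. So $\ell$ is determined by $p$. In the same way $\ell$ is determined by $p'$, outside a null set.

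If two pairs in $\mathcal C$, of lengths $\ell,\ell'$, have a common $t$-intermediate point, exchanging their endpoints lowers the sum of the squared distances by at least $2t(1-t)(\ell-\ell')^2$. Hence $\ell=\ell'$ if $0<t<1$.

Split an optimal coupling into its diagonal part and its restrictions to the sets $\{a<\sfd\le2a\}$, $a\in2^{\mathbb Z}$. By the above, the marginals of different parts are mutually singular. Every optimal coupling of the marginals of one part has lengths in the same range. Arbitrary geodesics chosen for different parts are mutually singular at all times, and their sum is a geodesic. Both sides of \eqref{e:CD} are additive and have the same homogeneity, and the diagonal part is trivial. So we may assume that all optimal couplings of $\mu_0,\mu_1$ are concentrated on $\{a\le\sfd\le2a\}$.

\textbf{Step 2: iteration.} Fix an integer $m\ge2$ with $2a/m\le a_*$. Consider chains $\nu_0=\mu_0,\nu_1,\dots,\nu_m=\mu_1$ with $W_2(\nu_i,\nu_{i+1})\le W_2(\mu_0,\mu_1)/m$. Glue any optimal coupling of $\nu_{i-1},\nu_{i+1}$ to optimal couplings for the rest of the chain. Equality holds in the triangle and Minkowski inequalities, so that coupling is concentrated on $\{2a/m\le\sfd\le4a/m\}$. We may thus replace $\nu_i$ by the midpoint from Proposition \ref{p:mid}.

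Start from any chain and make these replacements cyclically, for $i=1,\dots,m-1$, infinitely many times. Let $(\bar\nu_i)$ be a weak limit point of the resulting chains. For $N'\ge N$, let $H_i$ be the lower limit of $\cH_{N'}(\nu_i)$ along the whole sequence. Then $\cH_{N'}(\bar\nu_i)\ge H_i$, and
\[
H_i\ge\Big(1+\frac{4\kappa a^2}{m^2N'}\Big)\frac{H_{i-1}+H_{i+1}}2 .
\]
The sequence $H_i$ is concave, so it lies above the affine interpolation $l_i$ of its end values. Consequently $m^2(H_{i-1}-2H_i+H_{i+1})\le-8\kappa a^2l_i/N'$. Comparison with the cubic polynomial that solves the corresponding equation gives, for $t=i/m$,
\begin{equation}\label{e:cubic}
\cH_{N'}(\bar\nu_i)\ge k(1-t)\,\cH_{N'}(\mu_0)+k(t)\,\cH_{N'}(\mu_1),\qquad k(t):=t\Big(1+\frac{4\kappa a^2}{3N'}(1-t^2)\Big).
\end{equation}
The chain $(\bar\nu_i)$ does not depend on $N'$. Complete it to a geodesic and let $m\to\infty$. By compactness and upper semi-continuity we obtain a geodesic satisfying \eqref{e:cubic} for all $t$ and all $N'\ge N$.

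Finally, $\sin(ty)/\sin y\le t\big(1+(1-t^2)y^2/5\big)$ for $0<y\le1$. Hence, for $\ell\le\min\{2a,\operatorname{diam}X\}$,
\[
\tau^{(t)}_{K,N'}(\ell)\le t\Big(1+\frac{K\ell^2}{5N'}(1-t^2)\Big)\le k(t),
\]
and \eqref{e:CD} follows.
\end{proof}

\section{Regularized optimal transport}\label{s:reg}

We approximate $F^2/2$ by smooth Lagrangians, as in the proof by Cordero-Erausquin, Sturm and Villani that normed spaces satisfy the curvature-dimension condition; see the concluding chapter of \cite{Vil}.

\subsection{The regularized cost}

Let $\Psi_\eps$ be the convolution of $\frac12\max\{y_1,|y_2|,y_3\}^2$ with a radial mollifier of radius $\eps$ on $\R^3$. Set
\[
\Psi(l_1,l_2,l_3):=\Psi_\eps\big(A_\eps(l_1)+\delta l_2,\ l_2,\ A_\eps(l_3)\big),\qquad L(V):=\Psi(|v|,b,|\zeta|)+\frac\eps2|V|^2 .
\]
The function $\Psi$ is convex, and non-decreasing in $l_1,l_3\ge0$. The Lagrangian $L$ is smooth, strongly convex, and invariant under $\Gamma$ and under parallel transport. By Jensen's inequality, its action minimizers on $\cM$ are the minimizing Riemannian geodesics. The minimal action in unit time is
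\begin{equation}\label{e:cost}
c(p,p')=\Psi(\mathbf l(p,p'))+\frac\eps2\dist(p,p')^2,\qquad\mathbf l(p,p'):=\big(\dist(x,x'),\,w'-w,\,\dist(z,z')\big).
\end{equation}
The cost $c_\eps$ on $X$ is the minimum of $c$ over lifts. It converges uniformly to $\sfd^2/2$ as $\eps\to0$.

Fix absolutely continuous probability measures $\rho_\pm\mm$ on $X$, and a $c_\eps$-optimal coupling $\pi_\eps$. We call \emph{particle} a pair $(p,V)$ given by the position and the velocity, at time $1/2$, of an action minimizer with endpoints in $\operatorname{supp}\pi_\eps$. We use the same word for its lifts to $\cM$. The endpoints of a particle are $p_\pm=\exp_p(\pm V/2)$. By cyclical monotonicity on $X$, any two particles in $\cM$ satisfy
\begin{equation}\label{e:mono}
c(p_-,p_+)+c(p'_-,p'_+)\le c(p_-,p'_+)+c(p'_-,p_+).
\end{equation}

We recall some standard facts on optimal transport for Tonelli Lagrangians \cite{BB,FF}, \cite[Ch.\ 7--8]{Vil}. Let $c^{1/2}$ be the minimal action in time $1/2$. Evolving the two Kantorovich potentials to time $1/2$ gives a locally semiconcave function $u_-$ and a locally semiconvex function $u_+\le u_-$. At each particle they agree, and $du_\pm=\partial_VL(V)$. Up to constants, $c^{1/2}(p_-,\cdot)$ touches $u_-$ from above at $p$, and $-c^{1/2}(\cdot,p_+)$ touches $u_+$ from below. The particles form the graph of a Lipschitz vector field $p\mapsto V(p)$ over a compact subset of $X$.

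The maps $\Phi_\pm:p\mapsto p_\pm$ are therefore Lipschitz, and the law of $p$ is absolutely continuous, say $\rho\,\mm$. Denote by $J_\pm$ their Jacobians with respect to $\mm$. By the area formula,
\begin{equation}\label{e:area}
\rho(p)\le\rho_\pm(p_\pm)\,J_\pm(p)\qquad\text{almost everywhere}.
\end{equation}
Set $S:=\nabla V$ and $G:=\partial_V^2L(V)$. By Alexandrov's theorem, $GS=\Hess u_-=\Hess u_+$ at almost every particle. In particular $S$ is symmetric for the scalar product $G$. We write $\|\cdot\|$ for the Hilbert-Schmidt norm of an endomorphism \emph{with respect to $G$}.

\subsection{The Jacobian estimate}

The next computation follows the lines of \cite{CEMS}. The point is its uniformity in $\eps$.

\begin{lemma}\label{l:jac}
If $N$ is large in terms of $n,c_0,B,\lambda$, then at almost every particle with $|V|\le6a$ we have $\|S\|\le3\sqrt n$ and
\begin{multline}\label{e:jac}
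N\log\frac{J_-^{1/N}+J_+^{1/N}}2\le-\frac18\Ric_{U_0}(v,v)+\frac{c_0}{16}|v|^2\\
-\frac{\delta^2\lambda}{16\sigma^2}\big(b^2+|\zeta|^2\big)-\frac{\|S\|^2}{64}+O(a^3).
\end{multline}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the Riemannian Jacobi operator in the direction $V$. In a parallel frame, the Jacobi equation gives
\[
d\Phi_\pm=P_\pm\pm Q_\pm S,\qquad P_\pm=I-\tfrac18\mathcal R+O(a^3),\qquad Q_\pm=\tfrac12I+O(a^2),
\]
and $M_\pm:=P_\pm^{-1}Q_\pm$ is symmetric. Split the tangent space into $v^\perp\subset T\HH^d$, $\zeta^\perp\subset TZ$, and their orthogonal complement. The operators $P_\pm,Q_\pm,\mathcal R$ preserve this splitting and are scalar on the third summand. By the symmetries of $L$, the splitting is $G$-orthogonal, and $G$ is a multiple of the Riemannian metric on each of the first two summands. So the symmetry of $M_\pm$ and the above expansions also hold with respect to $G$, uniformly in $\eps$.

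The Hessian of $c^{1/2}(p_-,\cdot)$ at $p$ is $GM_-^{-1}$, since the geodesics issuing from $p_-$ have constant initial point. Likewise the Hessian of $c^{1/2}(\cdot,p_+)$ is $GM_+^{-1}$. Therefore $-M_+^{-1}\le S\le M_-^{-1}$. This bounds $\|S\|$, and shows that $\pm M_\pm^{1/2}SM_\pm^{1/2}$ has eigenvalues in $[-1,2]$. On this interval $\log(1+t)\le t-t^2/6$. Expanding also $U(p_\pm)$, and absorbing a term $O(a^2)\|S\|$ by Young's inequality, we get
\[
\log J_\pm\le y_\pm:=\pm\frac12\big(\tr S-dU(V)\big)-\frac18\Ric_U(V,V)-\frac{\|S\|^2}{32}+O(a^3).
\]
We have $y_\pm^2\le C_n\|S\|^2+dU(V)^2+O(a^4)$, with $C_n$ depending only on $n$. Use $e^t\le1+t+t^2$ for $|t|\le1$, with $t=y_\pm/N$. For $N$ large in terms of $n$, the left hand side of \eqref{e:jac} is then at most
\[
-\frac18\Ric_U(V,V)+\frac{dU(V)^2}N-\frac{\|S\|^2}{64}+O(a^3).
\]
Finally, writing $\dot\omega:=\delta\lambda b/\sigma$,
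\[
\Ric_U(V,V)\ge\Ric_{U_0}(v,v)+\frac{\dot\omega^2}\lambda+\frac{|\zeta|^2}{\sigma^2},\qquad dU(V)^2\le2B^2|v|^2+\frac{2\dot\omega^2}{\lambda^2}.
\]
The claim follows if moreover $N\ge\max\{32B^2/c_0,\,32/\lambda\}$.
\end{proof}

We fix such an $N$ from now on.

\section{Displacement of the midpoints}\label{s:disp}

The right hand side of \eqref{e:jac} can be positive when $x$ is near a mirror and $b,\zeta$ are small. We now move the midpoints of these particles. Let
\[
\Omega:=\Big\{\tfrac13<|v|<4,\ b^2+|\zeta|^2<\tfrac1{100}\Big\}.
\]
Let $\chi$ be a smooth function of $(|v|,b,|\zeta|^2)$ with values in $[0,1]$, supported in $\Omega$, and equal to $1$ on $\{\frac12\le|v|\le3,\ b^2+|\zeta|^2\le\frac1{400}\}$. On the $a/50$-neighborhood of $a\Omega$, for small $\eps$,
\begin{equation}\label{e:face}
F(V)=|v|+\delta b,\qquad\Psi(|v|,b,|\zeta|)=\tfrac12(|v|+\delta b)^2+\mathrm{const}.
\end{equation}
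Both functions are constant there along the subspace
\[
\cE:=\R T\oplus TZ,\qquad T:=(e,-1/\delta,0).
\]

\subsection{Empty room at the mirrors}

For $\alpha\in\Delta$, let $\Sigma_\alpha\subset\cM$ be the set of positions of the particles with $V\in a\Omega$, $|s_\alpha(x)|\le1$ and $ds_\alpha(e)\ge\phi_0/2$. Then $\gamma\Sigma_\alpha=\Sigma_{\gamma\alpha}$ for $\gamma\in\Gamma$. In particular $r_\alpha\Sigma_\alpha=\Sigma_{-\alpha}$.

\begin{lemma}\label{l:room}
There are $\ell_0>0$, independent of $\sigma,a,\eps$, and a $\Gamma$-equivariant family of smooth functions $\psi_\alpha:\{s_\alpha=0\}\times\R\times Z\to[0,2]$ such that:
\begin{enumerate}[(i)]
\item $|\nabla\psi_\alpha|\le C/a$, and $\psi_\alpha(x,w,\cdot)$ has mean value $1$ on $Z$ for all $x,w$;
\item $\psi_\alpha$ vanishes at all points within distance $\ell_0a$ of $\Sigma_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
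In a fixed tangent space, let $V,V'\in\overline\Omega$ satisfy $|e-e'|\ge\phi_0/2$, and let $\bar V$ be their average. We have $F(V),F(V')>1/10$ and $|v+v'|<|v|+|v'|$, so $2F(\bar V)<F(V)+F(V')$. By compactness there is $\ell_0>0$ such that, for all such pairs,
\begin{equation}\label{e:strict}
F(\bar V+H)^2+F(\bar V-H)^2\le F(V)^2+F(V')^2-\ell_0,\qquad\forall\,|H|\le7\ell_0 .
\end{equation}
Suppose that $p\in\Sigma_\alpha$ and $p'\in\Sigma_{-\alpha}$ are at distance at most $6\ell_0a$. Use normal coordinates at $p$, dilated by $1/a$. The directions of the two particles satisfy $|e-e'|\ge\phi_0-O(a)$. The four terms of \eqref{e:mono}, divided by $a^2/2$, are arbitrarily close to the four squares in \eqref{e:strict} if $a$ and $\eps/a$ are small. This is a contradiction. So no point lies within distance $3\ell_0a$ of both $\Sigma_\alpha$ and $\Sigma_{-\alpha}$.

Average the indicator of $\{\dist(\cdot,\Sigma_\alpha)>2\ell_0a\}$ against a normalized radial kernel of radius $\ell_0a$. The result is a smooth function $\tilde\psi_\alpha$ with values in $[0,1]$ and gradient at most $C/a$. It vanishes within distance $\ell_0a$ of $\Sigma_\alpha$, and equals $1$ beyond distance $3\ell_0a$. Since $r_\alpha\Sigma_\alpha=\Sigma_{-\alpha}$, for every $p$ it equals $1$ at $p$ or at $r_\alpha p$. If $s_\alpha(x)=0$, then $r_\alpha$ preserves the fiber $\{(x,w)\}\times Z$ and its volume. Hence the mean of $\tilde\psi_\alpha$ on this fiber is at least $1/2$. We obtain $\psi_\alpha$ by dividing by this mean.
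\end{proof}

\subsection{The displacement field}

Let $|s_\alpha(x)|\le2\sigma$ and $ds_\alpha(e)\ge\phi_0/2$. By Lemma \ref{l:base}(i), for small $\sigma$ the geodesic $t\mapsto\exp_x(te)$ meets the mirror at a unique time $t_*$ with $|t_*|\le4|s_\alpha(x)|/\phi_0$, and transversally. Set
\[
\Pi_\alpha(x,w,e):=\big(\exp_x(t_*e),\ w-t_*/\delta\big).
\]
This map is smooth, and it is constant along the geodesic with velocity $T$. Since $t_*^2|\sec|\le C\sigma$, the Jacobi equation shows that its derivative in $(x,w)$ is bounded by $C$, and its derivative in $e$ by $C\sigma$. Here and below, for objects that depend on a velocity, derivatives in the position are taken with the velocity parallel transported.

For a function $f$ of zero mean on $Z$, let $\mathcal Kf$ be the gradient field with divergence $f$. The gradient of the Green function is integrable, and $\mathcal K$ commutes with translations. By scaling,
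\begin{equation}\label{e:K}
|\mathcal Kf|\le C\sigma\sup|f|,\qquad|\nabla\mathcal Kf|\le C\sigma\sup|\nabla f|+C\sup|f| .
\end{equation}

Let $\ell_1:=\ell_0\phi_0\delta/8$. For fixed $\alpha$ we abbreviate
\[
u:=\frac{s_\alpha(x)}\sigma,\quad\phi:=ds_\alpha(e),\quad\psi:=\psi_\alpha(\Pi_\alpha(x,w,e),z),\quad\beta_a:=\beta(u)\Big(1-\vartheta\Big(\frac{2s_\alpha(x)}{\ell_1a}\Big)\Big).
\]
Thus $\beta_a$ is smooth, and equals $\beta(u)$ where $|s_\alpha|\ge\ell_1a$. Define
\begin{gather}
Y_\alpha:=\eta(u)\theta(\omega)\,T+\xi(\phi)\,\vartheta(4\omega)\Big(\frac{\beta_a\,\psi}{\phi}\,T+\frac{\vartheta(u)}\sigma\,\mathcal K(1-\psi)\Big),\notag\\
D(p,V):=\frac B8\,|v|^2\,\chi(V/a)\sum_{\alpha\in\Delta}Y_\alpha .\label{e:D}
\end{gather}
The second part of $Y_\alpha$ is extended by zero where $\Pi_\alpha$ is not defined. The field $D$ is smooth and $\Gamma$-equivariant. It vanishes outside $\mathcal N:=\bigcup_\alpha\{|s_\alpha|\le R\sigma\}$.

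\begin{lemma}\label{l:bounds}
For $a\le\sigma$ the following hold:
\begin{enumerate}[(i)]
\item $D$ and $\nabla D$ take values in $\cE$, and $|D|\le Ca^2$, $|\nabla D|\le Ca$;
\item $\partial_VD=E_1+E_2$, where $|E_1|\le Ca$ and $E_1\cE\subset\cE$, while $|E_2|\le C\sigma$, and $E_2$ vanishes on $\cE$ and takes values in $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:K} and Lemma \ref{l:room}, $|Y_\alpha|\le C$ and $|\nabla Y_\alpha|\le C/a$. Since $\nabla T=0$ and $TZ$ is parallel, (i) follows. Let $E_2$ collect the terms of $\partial_VD$ in which $\Pi_\alpha$ is differentiated. They lie in $\cE$, have size at most $Ca^2\cdot a^{-1}\cdot\sigma a^{-1}$, and vanish on variations of $V$ that fix $e$. The remaining terms have size at most $Ca$. Variations of $V$ along $\cE$ fix $e$, and hence $\cE$ itself. This gives (ii).
\end{proof}

Write $\dv Y:=\tr\nabla Y-dU(Y)$.

\begin{lemma}\label{l:div}
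If $\sigma$ is small, at every particle with $V\in a\Omega$ we have $\dv Y_\alpha\ge-C/\sigma$ for all $\alpha$, and
\begin{equation}\label{e:div}
\Ric_{U_0}(e,e)+B\sum_\alpha\dv Y_\alpha\ge c_0+\frac{c_0}{4R\sigma}\one_{\mathcal N}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha$ with $|u|\le R$. We have $\nabla_Tu=\phi/\sigma$, $\nabla_T\omega=-\lambda/\sigma$, $|\nabla_T\phi|\le B$ and $dU(T)=dU_0(e)-\omega/\sigma$. So, for a function $y(u,\omega,\phi)$ with $|y|+|\partial_\phi y|\le C$,
\[
\sigma\dv(yT)\ge\phi\,\partial_uy-\lambda\,\partial_\omega y+\omega y-C\sigma .
\]
Since $|\phi|\le1$ and $\omega\theta\ge|\theta|/4$, \eqref{e:aux} gives
\begin{equation}\label{e:div1}
\sigma\dv(\eta\theta\,T)\ge|\theta|\,\eta/8-16e^{-R/16}-128\lambda-C\sigma .
\end{equation}
Let $f:=\xi(\phi)\vartheta(4\omega)\vartheta(u)$ and $y:=\xi(\phi)\vartheta(4\omega)\beta_a/\phi$. We claim that
\begin{equation}\label{e:div2}
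\sigma\dv(\psi yT)\ge\psi f-32\lambda\|\beta\|_\infty/\phi_0-C\sigma .
\end{equation}
This is trivial if $\phi\le\phi_0/2$ or $|u|\ge2$. Otherwise $\nabla_T\psi=0$, so the left hand side equals $\psi\,\sigma\dv(yT)$. If $|s_\alpha|\ge\ell_1a$, the claim follows from the identity for $\beta'$ in \eqref{e:aux}, since $|\omega|\le1$ and $0\le\psi\le2$. If $|s_\alpha|<\ell_1a$, then $p\in\Sigma_\alpha$, and the distance from $p$ to $(\Pi_\alpha,z)$ is at most $|t_*||T|\le\ell_0a$. By Lemma \ref{l:room}(ii) we have $\psi=0$, and the claim holds again.

The last term of $Y_\alpha$ has divergence $(1-\psi)f/\sigma$. We add it to \eqref{e:div1} and \eqref{e:div2}, and use $|\theta(\omega)|+\vartheta(4\omega)=1$. By \eqref{e:Rphi} and \eqref{e:lambda}, for small $\sigma$,
\[
B\sigma\dv Y_\alpha\ge B\,\one_{\{|u|\le1,\ \phi\ge\phi_0\}}-\frac{c_0}{2R}.
\]
Since $B\phi_+^2\le B\one_{\{\phi\ge\phi_0\}}+c_0/(4R)$, adding \eqref{e:base} gives \eqref{e:div}.
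\end{proof}

\subsection{The new midpoint map}

Define the Lipschitz map $\Phi(p):=\exp_pD(p,V(p))$ on the positions of the particles. It is equivariant, so it descends to the quotient.

\begin{lemma}\label{l:inj}
The map $\Phi$ takes values in $X$, and $\sfd(p_-,\Phi(p))$ and $\sfd(\Phi(p),p_+)$ are at most $F(V)/2$. If $\sigma$ is small, $\Phi$ is injective on the particles with $|V|\le6a$.
\end{lemma}

\begin{proof}
Where $|\omega|\ge1/2$, only the first term of $Y_\alpha$ is present, and it points towards $\omega=0$. As $|D|\le Ca^2$, the image lies in $X$.

We work in $\cM$, and write $q=\Phi(p)$. Suppose that $D=yT+D_Z\neq0$. The first coordinate of $q$ lies on the geodesic from $x_-$ to $x_+$. So the first two entries of $\mathbf l(p_-,q)$ are $|v|/2+y$ and $b/2-y/\delta$, and those of $\mathbf l(q,p_+)$ are $|v|/2-y$ and $b/2+y/\delta$. The third entries differ from $|\zeta|/2$ by at most $Ca^2$. By \eqref{e:face} we obtain the bound on the distances, and
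\begin{equation}\label{e:same}
\Psi(2\,\mathbf l(p_-,q))=\Psi(2\,\mathbf l(q,p_+))=\Psi(\mathbf l(p_-,p_+)).
\end{equation}
These facts are trivial if $D=0$.

Suppose that two particles with $|V|,|V'|\le6a$ have the same image $q$. By the triangle inequality through $q$, the monotonicity and convexity of $\Psi$, and \eqref{e:same},
\[
\Psi(\mathbf l(p_-,p'_+))+\Psi(\mathbf l(p'_-,p_+))\le\Psi(\mathbf l(p_-,p_+))+\Psi(\mathbf l(p'_-,p'_+)).
\]
In view of \eqref{e:cost}, inequality \eqref{e:mono} then holds with $\dist^2$ in place of $c$. We conclude as in Mather's shortening lemma \cite[Ch.\ 8]{Vil}. Take normal coordinates at $q$, and set $H_\pm:=p'_\pm-p_\pm$. The mixed second derivative of $\dist^2$ is $-2I+O(a)$, so
\[
\langle H_-,H_+\rangle\ge-O(a)|H_-||H_+|,\qquad\text{whence}\qquad|H_-|+|H_+|\le2|H_-+H_+| .
\]
The map $(p_-,p_+)\mapsto(p,V)$ is $O(a)$-close in $C^1$ to its Euclidean version. Therefore $|V-V'|\le5|p-p'|$. On the other hand, by Lemma \ref{l:bounds}, the map $(p,V)\mapsto\exp_pD(p,V)-p$ has Lipschitz constant at most $C\sigma+O(a)$. Since the two images agree, $|p-p'|\le6(C\sigma+O(a))|p-p'|$. Thus $p=p'$. Injectivity on $X$ follows by equivariance.
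\end{proof}

\begin{lemma}\label{l:jacD}
At almost every particle with $|V|\le6a$, the Jacobian $J$ of $\Phi$ with respect to $\mm$ satisfies
\begin{equation}\label{e:jacD}
\log J\ge\frac B8|v|^2\chi(V/a)\sum_\alpha\dv Y_\alpha-\frac{\|S\|^2}{64}-Ca^2\one_{\mathcal N}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p\in\mathcal N$ and $V\in a\Omega$, as otherwise $J=1$. By \eqref{e:face}, the Riemannian splitting $\cE\oplus\cE^\perp$ is $G$-orthogonal. On $\cE$ we have $G=\eps|\cdot|^2$, and on $\cE^\perp$ the form $G$ is uniformly comparable to $|\cdot|^2$. Consider an endomorphism that preserves $\cE$. Its $G$-norm is bounded by $C$ times the Riemannian norm of its diagonal blocks, plus $C\sqrt\eps$ times that of its block $\cE^\perp\to\cE$. For $\eps\le a^2$, Lemma \ref{l:bounds} therefore gives
\[
\|\nabla D\|+\|\partial_VD\|\le Ca .
\]
Let $E:=\nabla D+(\partial_VD)S$, so that $\|E\|\le Ca$. In a parallel frame, $d\Phi=P+QE$, where $P,Q$ come from the Jacobi equation along $D$. The first component of $D$ is parallel to $v$. So $P$ and $Q$ differ from the identity only by blocks of size $O(a^4)$, acting on $v^\perp$ and on $TZ$. On each of these spaces $G$ is a multiple of the Riemannian metric, so $\|d\Phi-I-E\|=O(a^4)$. It follows that
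\[
\log J\ge\tr E-C\|E\|^2-dU(D)-O(a^4)\ge\dv D-Ca\|S\|-Ca^2 .
\]
The factor $|v|^2\chi(V/a)$ is invariant under parallel transport, and Young's inequality gives \eqref{e:jacD}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:mid}]
Approximate $\mu_\pm$ weakly, as $\eps\to0$, by absolutely continuous probability measures $\mu_\pm^\eps=\rho_\pm\mm$. We do so by smoothing only the singular parts, so that $\cH_{N'}(\mu_\pm^\eps)\ge\cH_{N'}(\mu_\pm)$. Apply Sections \ref{s:reg} and \ref{s:disp} to these measures.

Call a particle \emph{good} if $0.9a\le F(V)\le2.1a$. Good particles satisfy $|V|\le6a$. Every weak limit of $\pi_\eps$ is optimal for $\sfd^2$, and $F(V)-\sfd(p_-,p_+)\to0$ uniformly. By the hypothesis, the mass $m_\eps$ of the particles that are not good tends to $0$.

\textbf{Step 1: a pointwise inequality.} We claim that at almost every good particle
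\begin{equation}\label{e:point}
\log J-N\log\frac{J_-^{1/N}+J_+^{1/N}}2\ge\kappa a^2 .
\end{equation}
Subtract \eqref{e:jac} from \eqref{e:jacD}. The terms $\|S\|^2/64$ cancel. If $b^2+|\zeta|^2\le a^2/400$, then $a/2\le|v|\le3a$ and $\chi(V/a)=1$. By \eqref{e:div}, the left hand side of \eqref{e:point} is at least
\[
\frac{c_0}{16}|v|^2+\Big(\frac{c_0|v|^2}{32R\sigma}-Ca^2\Big)\one_{\mathcal N}-O(a^3).
\]
If $b^2+|\zeta|^2>a^2/400$, then by \eqref{e:base} and Lemma \ref{l:div} it is at least
\[
\Big(\frac{\delta^2\lambda}{6400\,\sigma^2}-\frac C\sigma\Big)a^2-O(a^3).
\]
The constants $C$ do not depend on $\sigma$. Choosing first $\sigma$ and then $a_*$ small, we get \eqref{e:point} in both cases.

\textbf{Step 2: integration.} Let $N'\ge N$. By the inequality between power means, \eqref{e:point} also holds with $N'$ in place of $N$. Let $\nu^\eps:=\Phi_\sharp(\rho\,\mm)$. By Lemma \ref{l:inj} and the area formula, the image of the good particles has density $\rho(p)/J(p)$ at $\Phi(p)$. Using \eqref{e:area},
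\[
\cH_{N'}(\nu^\eps)\ge\int_{\mathrm{good}}\Big(\frac J\rho\Big)^{1/N'}\rho\,d\mm\ge\frac{e^{\kappa a^2/N'}}2\int_{\mathrm{good}}\Big(\rho_-(p_-)^{-1/N'}+\rho_+(p_+)^{-1/N'}\Big)\rho\,d\mm .
\]
The integral of $\rho_\pm(p_\pm)^{-1/N'}$ over all particles is $\cH_{N'}(\mu^\eps_\pm)$. By H\"older's inequality, the particles that are not good contribute at most $m_\eps^{1-1/N'}\mm(X)^{1/N'}$.

Let $\nu$ be a weak limit point of $\nu^\eps$. It does not depend on $N'$, and by Lemma \ref{l:inj} it is a midpoint of $\mu_-,\mu_+$. Upper semi-continuity gives \eqref{e:mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\delta\in(0,1]$ with $1+2\delta\le\Lambda$, and $\sigma$ as in Proposition \ref{p:mid}. The space of Section \ref{s:space} is $\Lambda$-reversible and has fundamental group $\Gamma$. By Proposition \ref{p:global} it satisfies $\CD(K,N)$ for some $K>0$, with $N$ independent of $\delta$. Rescaling the distance gives any prescribed $K>0$.
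\end{proof}

\begin{proof}[Proof of Corollary \ref{c:covers}]
Let $B_r(p)$ denote the closed forward ball. The condition $\CD(0,N')$ implies $\mm(B_r(p))\le r^{N'}\mm(B_1(p))$ for $r>1$. To see this, apply \eqref{e:CD} with $t=1/r$ to the uniform measures on a ball shrinking to $p$ and on $B_r(p)$, and use H\"older's inequality.

The universal cover of $X$ has exponential volume growth, so it violates this bound for some $r$. The group $\Gamma$ is finitely generated and linear, hence residually finite. So the ball of radius $r$ projects injectively to some finite cover, which violates the bound as well.
\end{proof}

\end{document}
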